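\documentclass[twocolumn,floatfix,aps,prd]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cS}{{\cal S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\tA}{\tilde{A}}

\begin{document}

\title{Black hole-neutron star binaries in quasiequilibrium:
excision boundary conditions with an exact first law}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The innermost stable circular orbit of a black hole-neutron star
binary is usually located at a turning point of a conformally flat
quasiequilibrium sequence. Taniguchi {\it et al.} found that the
turning points of the binding energy and of the angular momentum agree
to numerical accuracy for a nonspinning black hole, and noted that a
proof was available only for corotating holes. We give excision
boundary conditions for which we can prove that the two coincide
exactly, along any smooth sequence and for any mass ratio, black hole
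spin and barotropic equation of state. We first derive the exact
correction to $\delta M=\Omega\,\delta J$ for an arbitrary lapse
boundary condition, and express it through integrals over the horizon.
The correction is not zero in general. It vanishes if the horizon has
no area dipole, its surface gravity has no multipoles beyond the
dipole, and its coordinate radius is held fixed. We prove that these
conditions are elliptic, and that the field equations then have locally
unique solutions near all but a discrete set of the stationary maximal
slices of the Schwarzschild spacetime. The previously proposed
condition of uniform surface gravity, by contrast, is degenerate on
every one of these slices. We also obtain a horizon formula for the
difference between the ADM and Komar masses.
\end{abstract}

\maketitle

\section{Introduction}

Mergers of black hole-neutron star (BHNS) binaries are observed in
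gravitational waves, and they may power gamma-ray bursts and kilonovae
if the star is disrupted before it plunges (see \cite{Review} for a
review). Sequences of quasiequilibrium configurations supply the
initial data for simulations of these events. They also give a first
estimate of the outcome, by showing whether mass shedding sets in
before the innermost stable circular orbit (ISCO).

Most such sequences are built from the conformal thin-sandwich
equations, with the black hole represented by the excision boundary
conditions of Cook and Pfeiffer \cite{CookP04}. Taniguchi, Baumgarte,
Faber and Shapiro \cite{TBFS} (hereafter TBFS) improved on their
earlier models \cite{TBFS07} by setting the quasilocal spin of the hole
to zero, as Caudill {\it et al.} \cite{Caudill06} had done for binary
black holes. The minima of the ADM mass $M$ and of the angular momentum
$J$ then agreed within the numerical errors. Later calculations have
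reached higher accuracy and much larger spins and mass ratios
\cite{Foucart08,Topolski24,Kuan26}.

The identification of the ISCO with a common minimum of $M$ and $J$
rests on the first law
\begin{equation}
 \delta M=\Omega\,\delta J, \label{eq:law}
\end{equation}
where $\Omega$ is the orbital angular velocity. Friedman, Ury\=u and
Shibata \cite{FUS} proved this law for fluid stars and corotating black
holes, in helical symmetry and in the conformally flat approximation
(see also \cite{SUF}). It has since been established for a black hole
with a corotating moon \cite{GrallaL13}, and for point particles with
and without spin \cite{LBW,BBL,Ramond22,Trestini26}. None of these
results applies to an excised hole that is not corotating, a gap that
TBFS pointed out and that, to our knowledge, has remained open. Even
for corotating excision data, the uniformity of the surface gravity is
a numerical finding, valid at the sub-percent level \cite{LeTiecG18}.

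The published data do not decide the matter. Consider the sequence of
TBFS with mass ratio 5 and baryon mass $0.15$ in polytropic units.
Between $\Omega M_0=0.0817$ and $0.0851$, where $M_0$ is the total mass
at infinite separation, the tabulated binding energy decreases while
$J$ does not. Parabolas through the last three entries have their
minima at $\Omega M_0=0.0854$ for the energy and $0.0832$ for $J$.
Without an exact relation one cannot tell whether this difference of
$2.5\%$ is truncation error or a property of the equations.

In this paper we derive that relation, Eq.~(\ref{eq:general}), and show
that Eq.~(\ref{eq:law}) does not follow from the conditions of
\cite{CookP04} and zero spin alone. The obstruction involves the
boundary condition on the lapse, which is normally chosen freely. We
then give a choice, Eqs.~(\ref{eq:new1})--(\ref{eq:new3}), for which
Eq.~(\ref{eq:law}) is exact, with no expansion in the velocity, mass
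ratio, compaction or spin. The closest earlier proposal is the
condition of uniform surface gravity of Jaramillo {\it et al.}
\cite{JGM04,JAL07}. We show that it leaves three dipole modes
undetermined, and we remove them with an area-dipole condition that
Ashtekar {\it et al.} \cite{AKKL} used to define horizon multipoles.

Section II contains the equations, the new boundary conditions and an
action for them. We prove the first law and its consequences in Section
III, and study the solvability of the boundary value problem in Section
IV. Section V is a summary. We set $G=c=1$.

\section{Formulation}

\subsection{Gravitational field and fluid equations}

We take a maximal slice with metric $\gamma_{ij}=\psi^4\delta_{ij}$,
lapse $\alpha=\Phi/\psi>0$ and corotating shift $\beta^i$. The
extrinsic curvature is $K_{ij}=\psi^{-2}\tA_{ij}$, where
\begin{gather}
 \tA_{ij}=\frac{\psi^7}{2\Phi}(\LL\beta)_{ij}, \label{eq:A}\\
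 (\LL\beta)_{ij}=\partial_i\beta^j+\partial_j\beta^i
 -\tfrac23\delta_{ij}\partial_k\beta^k .
\end{gather}
In the main text, repeated Cartesian indices are summed with the flat
metric. Writing $\tA^2=\tA_{ij}\tA_{ij}$ and $\Delta$ for the flat
Laplacian, the field equations are
\begin{align}
 \Delta\psi&=-2\pi\psi^5\rho-\tfrac18\psi^{-7}\tA^2,\label{eq:ham}\\
 \partial_j\tA_{ij}&=8\pi\psi^6j_i,\label{eq:mom}\\
 \Delta\Phi&=2\pi\Phi\psi^4(\rho+2\sigma)
 +\tfrac78\Phi\psi^{-8}\tA^2.\label{eq:lapse}
\end{align}
These are the equations solved by TBFS.

The star is an irrotational perfect fluid. Its pressure $p$ is any
function of the specific enthalpy $h$, and its rest-mass density is
$\rho_0=dp/dh$. The four-velocity satisfies
$hU_\mu=\partial_\mu(\varphi-\mu t)$, where $\mu$ is the constant in
the first integral of the Euler equation. With $\Gamma=\alpha U^t$,
\begin{equation}
 h\Gamma=\frac{\mu+\beta^i\partial_i\varphi}{\alpha},\qquad
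 h^2=(h\Gamma)^2-\frac{|\partial\varphi|^2}{\psi^4}.\label{eq:h}
\end{equation}
The sources are $\rho=\rho_0h\Gamma^2-p$,
$j_i=\rho_0\Gamma\partial_i\varphi$ and
$\sigma=3p+\rho_0h(\Gamma^2-1)$. We impose the continuity equation in
conservation form,
\begin{equation}
 {\cal C}\equiv\partial_i(\alpha\psi^6\rho_0U^i)=0.\label{eq:cont}
\end{equation}
The pressure and the normal mass flux vanish on the stellar surface.
The baryon mass is $M_{\rm B}=\int\psi^6\rho_0\Gamma\,d^3x$.

\subsection{Boundary conditions}

We place the origin at the center of the excised sphere $\cS$, which
has coordinate radius $a$ and does not touch the star. We write
$\nu^i=x^i/r$ and $s^i=\psi^{-2}\nu^i$ for the flat and physical unit
normals, and $dS$ and $dA=\psi^4dS$ for the corresponding area
elements. The area of $\cS$ is $A=16\pi M_{\rm irr}^2$.

At infinity we require
\begin{equation}
 \psi\to1,\qquad\Phi\to1,\qquad
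 \bm\beta\to\Omega\,\bm e_z\times\bm x+\bm V.\label{eq:inf}
\end{equation}
The remainders are $O(r^{-1})$, with first and second derivatives
$O(r^{-2})$ and $O(r^{-3})$. The ADM and Komar masses are
\begin{equation}
 M=-\frac1{2\pi}\oint_\infty\partial_r\psi\,dS,\qquad
 M_{\rm K}=\frac1{4\pi}\oint_\infty\partial_r\alpha\,dS.
\end{equation}
The linear momentum $\bm P$ and the angular momentum $J$ are the values
at infinity of
\begin{equation}
 \frac1{8\pi}\oint\tA_{ij}\xi^i\nu^j\,dS \label{eq:charge}
\end{equation}
for constant $\bm\xi$ and for $\bm\xi=\bm e_z\times\bm x$. The constant
$\bm V$ locates the rotation axis and is fixed by $\bm P=0$. The spin
components $S_k$ are the values of (\ref{eq:charge}) on $\cS$ for
$\bm\xi=\bm e_k\times\bm x$.

On $\cS$ the conditions of Cook and Pfeiffer are
\begin{gather}
 \Theta\equiv\partial_r\psi+\frac{\psi}{2a}
 +\frac{\tA_{\nu\nu}}{4\psi^3}=0,\label{eq:ah}\\
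 \bm\beta=\Phi\psi^{-3}\bm\nu+\bm\Omega_r\times\bm x,\label{eq:shift}
\end{gather}
where $\tA_{\nu\nu}=\tA_{ij}\nu^i\nu^j$. The constant $\bm\Omega_r$
controls the spin and vanishes for corotation. One more condition is
needed, for which TBFS chose $\partial_r\Phi=0$.

To state our choice we define on $\cS$ the function
\begin{equation}
 \kappa=\frac1{\psi^3}\Bigl(\partial_r\Phi+\frac{\Phi}{2a}
 -\frac{3\Phi\tA_{\nu\nu}}{4\psi^4}\Bigr).\label{eq:kappa}
\end{equation}
When $\Theta=0$ it equals $s^i\partial_i\alpha-\alpha K_{ij}s^is^j$.
For a Killing horizon in a stationary foliation, this is the surface
gravity \cite{JGM04,JAL07}. We require
\begin{gather}
 \kappa=\kappa_0+\kappa_i\nu^i,\label{eq:new1}\\
 \oint_\cS\nu^i\,dA=0,\label{eq:new2}\\
 a={\rm const}\quad\mbox{along a sequence}.\label{eq:new3}
\end{gather}
The four constants $\kappa_0$ and $\kappa_i$ are unknowns, matched by
the prescribed value of $A$ and the three conditions (\ref{eq:new2}).
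Thus one reaches the desired irreducible mass by adjusting $\kappa_0$,
where one would ordinarily adjust $a$. The quadrupole and higher
moments of the horizon geometry remain free to respond to the star.

Condition (\ref{eq:new2}) also gives $\bm S$ a geometric meaning. Every
metric on a two-sphere is conformal to exactly one unit round metric
with respect to which its area element has no dipole \cite{AKKL}. By
Eq.~(\ref{eq:new2}) this is the metric of our coordinate sphere, so the
horizon geometry singles out the rotations used in $\bm S$. Any Killing
vector of the horizon metric must preserve this round metric, and is
therefore one of these rotations. Hence $\bm S$ reproduces the usual
quasilocal spin whenever the horizon is axisymmetric, and no
approximate Killing vector is needed otherwise.

\subsection{Variational method}

We use the functional
\begin{gather}
 I=\int_{r>a}{\cal L}\,d^3x-\frac1{4\pi a}\oint_\cS\Phi\psi\,dS,
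 \label{eq:I}\\
 {\cal L}=\frac{\partial_i\Phi\,\partial_i\psi}{2\pi}
 +\frac{\psi^7|\LL\beta|^2}{64\pi\Phi}+\alpha\psi^6p(h),
\end{gather}
with $h$ given by Eq.~(\ref{eq:h}). The volume term is the
Einstein-Hilbert Lagrangian restricted to conformally flat, maximal
slices (compare \cite{FUS}), plus the pressure Lagrangian of the fluid
\cite{Schutz70}. Reading a first law from boundary terms is likewise a
standard method \cite{SudarskyW92,AFK00}. What we need here is the form
these terms take under Eq.~(\ref{eq:shift}).

Varying Eq.~(\ref{eq:h}) and using $dp=\rho_0\,dh$ gives
\begin{align}
 \delta(\alpha\psi^6p)={}&-\psi^5\rho\,\delta\Phi
 +\Phi\psi^4(\rho+2\sigma)\delta\psi+\psi^6j_i\delta\beta^i\nonumber\\
 &+\psi^6\rho_0\Gamma\,\delta\mu
 -\alpha\psi^6\rho_0U^i\partial_i\delta\varphi.\label{eq:dfluid}
\end{align}
A displacement of the stellar surface contributes nothing, since $p=0$
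there. The second term of ${\cal L}$ has the variation
\begin{equation}
 \frac{\tA_{ij}\partial_i\delta\beta^j}{8\pi}
 +\frac{\tA^2}{16\pi\psi^7}
 \Bigl(7\Phi\frac{\delta\psi}{\psi}-\delta\Phi\Bigr).
\end{equation}
After integration by parts, the coefficients of $\delta\Phi$,
$\delta\beta^i$, $\delta\psi$ and $\delta\varphi$ vanish by
Eqs.~(\ref{eq:ham}), (\ref{eq:mom}), (\ref{eq:lapse}) and
(\ref{eq:cont}), respectively. For any variation about a solution, at
fixed $a$, we therefore have
\begin{gather}
 \delta\!\int\!{\cal L}\,d^3x=M_{\rm B}\delta\mu
 +\frac1{2\pi}\Bigl(\oint_\infty-\oint_\cS\Bigr){\cal B}\,dS,
 \label{eq:master}\\
 {\cal B}=\delta\Phi\,\partial_r\psi+\delta\psi\,\partial_r\Phi
 +\tfrac14\tA_{ij}\nu^i\delta\beta^j.
\end{gather}

If the variation preserves Eq.~(\ref{eq:shift}), then on $\cS$
\begin{equation}
 \delta\bm\beta=\Bigl(\frac{\delta\Phi}{\psi^3}
 -\frac{3\Phi\,\delta\psi}{\psi^4}\Bigr)\bm\nu
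 +\delta\bm\Omega_r\times\bm x .
\end{equation}
Including the surface integral in Eq.~(\ref{eq:I}), the horizon terms
of $\delta I$ add up to
\begin{equation}
 -\frac1{2\pi}\oint_\cS\Theta\,\delta\Phi\,dS
 -\frac1{8\pi}\oint_\cS\kappa\,\delta(dA)
 -\bm S\cdot\delta\bm\Omega_r.\label{eq:horizon}
\end{equation}
The apparent horizon condition is thus the natural boundary condition
associated with $\Phi$, and $\kappa$ is conjugate to the area element.
Equation (\ref{eq:new1}) is the natural boundary condition associated
with $\psi$ when the area and its dipole are constrained.

Finally, $I$ is invariant under the change of coordinates
\begin{gather}
 (\psi,\Phi)(\bm x)\to c^{1/2}(\psi,\Phi)(c\bm x),\qquad a\to a/c,
 \nonumber\\
 \bm\beta(\bm x)\to c^{-1}\bm\beta(c\bm x),\qquad
 \varphi(\bm x)\to\varphi(c\bm x),\label{eq:dilation}
\end{gather}
which leaves $\Omega$, $\bm\Omega_r$, $\mu$ and $dA$ unchanged.

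\section{Analytical results}

In this Section, $\delta$ denotes the derivative along a smooth family
of solutions with $\bm P=0$. By smooth we mean that the stellar surface
and the fields depend differentiably on the parameters, that $\varphi$
is regular up to the surface, and that the parameter derivatives obey
the falloff stated below Eq.~(\ref{eq:inf}). As in other derivations of
first laws, the existence of the family is a hypothesis.

\subsection{Variation of the ADM mass}

We first prove that every such family obeying Eqs.~(\ref{eq:ah}) and
(\ref{eq:shift}), {\it whatever the lapse boundary condition},
satisfies
\begin{align}
 \delta M={}&\Omega\,\delta J+\mu\,\delta M_{\rm B}
 -\bm\Omega_r\cdot\delta\bm S\nonumber\\
 &+\frac1{8\pi}\oint_\cS\kappa\,\delta(dA)
 +(M-M_{\rm K})\frac{\delta a}{a}.\label{eq:general}
\end{align}
Here $\delta(dA)$ is taken at fixed direction $\bm\nu$. The proof
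consists of computing $\delta I$ in two ways.

We begin with the value of $I$ on a solution. Multiplying
Eq.~(\ref{eq:ham}) by $\Phi$ and integrating gives
\begin{align}
 \int\partial_i\Phi\,\partial_i\psi\,d^3x={}&-2\pi M
 -\oint_\cS\Phi\,\partial_r\psi\,dS\nonumber\\
 &+\int\Phi\Bigl(2\pi\psi^5\rho+\frac{\tA^2}{8\psi^7}\Bigr)d^3x.
\end{align}
By Eq.~(\ref{eq:A}), $\Phi\psi^{-7}\tA^2=\tA_{ij}\partial_i\beta^j$.
Equations (\ref{eq:mom}), (\ref{eq:inf}) and (\ref{eq:shift}) then give
\begin{align}
 \int\frac{\Phi\tA^2}{\psi^7}\,d^3x={}&
 8\pi(\Omega J-\bm\Omega_r\cdot\bm S)
 -\oint_\cS\frac{\Phi\tA_{\nu\nu}}{\psi^3}\,dS\nonumber\\
 &-8\pi\int\psi^6j_i\beta^i\,d^3x .
\end{align}
We insert both relations into Eq.~(\ref{eq:I}). The integrals over
$\cS$ combine to $-(2\pi)^{-1}\oint\Phi\Theta\,dS=0$. The matter terms
combine through $\alpha(\rho+p)-j_i\beta^i=\mu\rho_0\Gamma$, which
follows from Eq.~(\ref{eq:h}). Hence
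\begin{equation}
 I=-M+\Omega J-\bm\Omega_r\cdot\bm S+\mu M_{\rm B}.\label{eq:value}
\end{equation}

Next we vary $I$ directly. We use Eq.~(\ref{eq:dilation}) to give every
member of the family the excision radius of the unperturbed member. At
infinity the rescaled variations $\delta\psi$ and $\delta\Phi$ then
tend to $\delta a/(2a)$, while $\delta\bm\beta$ tends to
$\delta\Omega\,\bm e_z\times\bm x$ plus a constant. The constant drops
out of Eq.~(\ref{eq:master}) because $\bm P=0$. Since
\begin{equation}
 \oint_\infty(\partial_r\psi+\partial_r\Phi)\,dS
 =-4\pi(M-M_{\rm K}),\label{eq:flux}
\end{equation}
Eqs.~(\ref{eq:master}) and (\ref{eq:horizon}) yield
\begin{align}
 \delta I={}&J\,\delta\Omega-\bm S\cdot\delta\bm\Omega_r
 +M_{\rm B}\delta\mu\nonumber\\
 &-\frac1{8\pi}\oint_\cS\kappa\,\delta(dA)
 -(M-M_{\rm K})\frac{\delta a}{a}.
\end{align}
Comparison with the variation of Eq.~(\ref{eq:value}) proves
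Eq.~(\ref{eq:general}).

\subsection{Binding energy and total angular momentum}

Under Eqs.~(\ref{eq:new1}) and (\ref{eq:new2}),
\begin{equation}
 \oint_\cS\kappa\,\delta(dA)=\kappa_0\,\delta A
 +\kappa_i\,\delta\!\oint_\cS\nu^idA=\kappa_0\,\delta A ,
\end{equation}
and Eq.~(\ref{eq:new3}) removes the last term of
Eq.~(\ref{eq:general}). This proves our main result.

\medskip\noindent{\bf Theorem 1.} {\it Every smooth family of BHNS
solutions with $\bm P=0$ that obeys Eqs.~(\ref{eq:ah}),
(\ref{eq:shift}) and (\ref{eq:new1})--(\ref{eq:new3}) satisfies
\begin{equation}
 \delta M=\Omega\,\delta J+\mu\,\delta M_{\rm B}
 +\frac{\kappa_0}{8\pi}\delta A-\bm\Omega_r\cdot\delta\bm S.
 \label{eq:first}
\end{equation}
Along a sequence of constant $M_{\rm B}$, $M_{\rm irr}$ and $\bm S$
with $\Omega>0$, the binding energy $E_{\rm b}=M-M_0$ and the angular
momentum $J$ therefore have the same stationary points and the same
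local minima.}
\medskip

Nonspinning holes are the case $\bm S=0$. Equation (\ref{eq:first}) has
the form found for spinning point particles in \cite{BBL}, but here
both bodies are extended and may be strongly deformed.

For other boundary conditions, Eq.~(\ref{eq:general}) shows what can
separate the two minima. Along a constant-mass sequence
\begin{align}
 \delta E_{\rm b}-\Omega\,\delta J={}&-\bm\Omega_r\cdot\delta\bm S
 +\frac1{8\pi}\oint_\cS(\kappa-\bar\kappa)\,\delta(dA)\nonumber\\
 &+(M-M_{\rm K})\frac{\delta a}{a},\label{eq:defect}
\end{align}
where $\bar\kappa$ is the mean of $\kappa$. With the choice
$\bm\Omega_r=\Omega\bm e_z$ of \cite{TBFS07} the spin drifts along the
sequence, and the first term is present. TBFS removed this term, up to
the difference between $\bm S$ and the spin defined by their
approximate Killing vector. Their prescription does not address the
other two terms.

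The form of the continuity equation matters as well. In Eq.~(38) of
\cite{GGTMB}, the covariant divergence of the shift is replaced by
$\alpha K$, which is then set to zero. This replacement assumes that
$\psi$ is stationary under the true evolution, which
Eqs.~(\ref{eq:ham})--(\ref{eq:lapse}) do not enforce. If
${\cal C}\neq0$, Eq.~(\ref{eq:dfluid}) adds
$-\int{\cal C}\,\delta\varphi\,d^3x$ to the right-hand side of
Eq.~(\ref{eq:general}), with $\delta\varphi$ the rescaled variation.

\subsection{ADM and Komar masses}

The difference $M-M_{\rm K}$ is commonly reported as a measure of error
\cite{TBFS,Kuan26}. For binary neutron stars it vanishes by the virial
relation \cite{FUS}. We now show that for an excised hole, with any
lapse condition and $\bm P=0$,
\begin{align}
 M-M_{\rm K}=\frac{a}{8\pi}\oint_\cS\Bigl[&\kappa\tA_{\nu\nu}
 +\frac{\Phi\psi}{a^2}
 +4\,\partial_\parallel\Phi\cdot\partial_\parallel\psi\nonumber\\
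 &+\tA_\parallel\cdot\partial_\parallel\frac{\Phi}{\psi^3}
 -\frac{\Phi}{\psi^7}|\tA_\parallel|^2\Bigr]dS.\label{eq:virial}
\end{align}
Here $\partial_\parallel$ is the flat tangential gradient and
$\tA_\parallel$ is the tangential part of $\tA_{ij}\nu^j$. The whole
right-hand side of Eq.~(\ref{eq:defect}) is therefore determined on the
horizon.

We apply Eq.~(\ref{eq:master}) to the derivative of the fields
(\ref{eq:dilation}) at $c=1$, now keeping the domain $r>a$ fixed. Then
$\delta\psi=r\partial_r\psi+\psi/2$, likewise for $\Phi$, and
$\delta\bm\beta=r\partial_r\bm\beta-\bm\beta$. The left-hand side
equals $-a\oint_\cS{\cal L}\,dS$. Using Eq.~(\ref{eq:flux}),
\begin{equation}
 M-M_{\rm K}=\oint_\cS\Bigl(a{\cal L}-\frac{\cal B}{2\pi}\Bigr)dS.
 \label{eq:poho}
\end{equation}
Let $\bm v=\partial_r\bm\beta-\bm\beta/a$. Because the tangential shift
on $\cS$ is a rotation, the tangential traceless part of $\LL\beta$
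vanishes there, and
\begin{equation}
 (\LL\beta)_{\nu\nu}=\tfrac43v_\nu,\qquad
 (\LL\beta)_\parallel=v_\parallel+\partial_\parallel(\Phi\psi^{-3}).
\end{equation}
It follows that $\tA^2=\frac32\tA_{\nu\nu}^2+2|\tA_\parallel|^2$ and
\begin{equation}
 \tA_{ij}\nu^iv^j=\Phi\psi^{-7}\tA^2
 -\tA_\parallel\cdot\partial_\parallel(\Phi\psi^{-3}).
\end{equation}
Equations (\ref{eq:ah}) and (\ref{eq:kappa}) also give
\begin{equation}
 \Bigl(\partial_r\Phi+\frac\Phi{2a}\Bigr)
 \Bigl(\partial_r\psi+\frac\psi{2a}\Bigr)
 =-\frac{\kappa\tA_{\nu\nu}}4-\frac{3\Phi\tA_{\nu\nu}^2}{16\psi^7}.
\end{equation}
When we substitute these relations into Eq.~(\ref{eq:poho}), the terms
in $\tA_{\nu\nu}^2$ cancel and Eq.~(\ref{eq:virial}) remains. A
convergent code that solves the equations of Section II must therefore
reproduce Eq.~(\ref{eq:virial}), whether or not $M=M_{\rm K}$.

\subsection{Innermost stable circular orbit}

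With the new conditions the turning-point ISCO is unambiguous. In
particular, the critical mass ratio that separates plunge from mass
shedding is the same whether it is found from $E_{\rm b}$ or from $J$.

A single sequence also determines how the ISCO moves when the binary
parameters change. Suppose that solutions obeying Eqs.~(\ref{eq:new1})
and (\ref{eq:new2}) depend smoothly on $\Omega$ and on
$X=(M_{\rm B},A,\bm S,\ln a)$. By Eq.~(\ref{eq:general}), the function
$F=M-\Omega J$ has $\partial_\Omega F=-J$ and
\begin{equation}
 \partial_XF\equiv f_X=
 \Bigl(\mu,\ \frac{\kappa_0}{8\pi},\ -\bm\Omega_r,\ M-M_{\rm K}\Bigr).
\end{equation}
Hence $\partial_XJ=-\partial_\Omega f_X$, as for point particles
\cite{LBW,BBL}. Differentiating the condition $\partial_\Omega J=0$ at
a nondegenerate minimum, we find
\begin{equation}
 \frac{\partial\Omega_{\rm ISCO}}{\partial X}
 =\frac{\partial_\Omega^2f_X}{\partial_\Omega^2J}.\label{eq:isco}
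\end{equation}
For example, $\bm\Omega_r(\Omega)$ along a nonspinning sequence fixes
the linear dependence of the ISCO on the spin. Similarly,
$M-M_{\rm K}$ fixes its dependence on $a$, the one constant that our
boundary conditions leave arbitrary.

\section{Solvability considerations}

Theorem 1 is useful only if the new conditions determine the fields.
This needs checking, since the extended thin-sandwich equations can
have degenerate linearizations \cite{PfeifferY05}. We consider the
problem solved in the gravitational step of an iteration, in which
compactly supported sources $(\rho,\sigma,j_i)$ and the constants $A$,
$a$, $\Omega$, $\bm V$ and $\bm\Omega_r$ are given. The {\it field
problem} is to find $(\psi,\Phi,\bm\beta,\kappa_0,\kappa_i)$ from
Eqs.~(\ref{eq:ham})--(\ref{eq:lapse}), (\ref{eq:inf}), (\ref{eq:ah}),
(\ref{eq:shift}), (\ref{eq:new1}), (\ref{eq:new2}) and
$\oint_\cS dA=A$.

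We subtract the asymptotic values from the fields, after which $\Omega$
enters only through $\bm\Omega_r-\Omega\bm e_z$. We place the
remainders in the weighted Sobolev space $W^{2,4}_{-3/4}$, whose
elements are $o(r^{-3/4})$, and the sources in $W^{0,4}_{-11/4}$
\cite{Bartnik86}. We use the following standard facts
\cite{ADN,Bartnik86,Maxwell05}. An elliptic system that approaches the
flat scalar and vector Laplacians at infinity is Fredholm on these
spaces if its boundary conditions satisfy the Lopatinski-Shapiro
condition. Decaying lower-order terms do not change its index. The
exterior Neumann problem for $\Delta$ and the exterior Dirichlet
problem for the vector Laplacian are uniquely solvable.

\subsection{Ellipticity}
\label{sec:elliptic}

We linearize about any solution, and set $u=\delta\psi/\psi$,
$w=\delta\Phi/\Phi$ and $\hat{\bm b}=\psi^3\delta\bm\beta/\Phi$. We
freeze the coefficients at a point of $\cS$ and use a normal coordinate
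$z\geq0$. The principal parts of the field equations are
$\Delta u=\Delta w=0$ and $\partial_j(\LL\hat b)_{ij}=0$. Those of the
boundary conditions are
\begin{gather}
 \hat{\bm b}=\theta\,(w-3u)\bm\nu,\label{eq:ls1}\\
 \partial_zu=-\tfrac18(\LL\hat b)_{zz},\qquad
 \partial_zw=\tfrac38(\LL\hat b)_{zz},\label{eq:ls2}
\end{gather}
with $\theta=1$. We allow $0\leq\theta\leq1$ in order to compute the
index.

For a tangential wave vector of length $k>0$, let
$e=\exp(i\bm k\cdot\bm x-kz)$. The decaying solutions that obey
Eq.~(\ref{eq:ls1}) are $u=u_0e$, $w=w_0e$ and
\begin{equation}
 \hat b^i=\theta\,(w_0-3u_0)\bigl(\nu^ie-\tfrac17z\,\partial_ie\bigr).
\end{equation}
At $z=0$ we have $(\LL\hat b)_{zz}=-\frac87k\theta(w_0-3u_0)e$, so
Eq.~(\ref{eq:ls2}) implies
\begin{equation}
 \bigl(1-\tfrac67\theta\bigr)(w_0-3u_0)=0.
\end{equation}
Thus $\hat{\bm b}=0$, and then $u_0=w_0=0$. This is the
Lopatinski-Shapiro condition.

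At $\theta=0$ the principal part reduces to a Dirichlet problem for the
shift followed by two Neumann problems, and is invertible. The index is
constant in $\theta$, and is unchanged when we add four constants and
four integral conditions. The linearized field problem is therefore
{\it Fredholm of index zero}, at any field strength.

\subsection{Degeneracy of uniform surface gravity}

The stationary, spherical maximal slices of a Schwarzschild black hole
of mass $m$ are \cite{Estabrook73,CookP04}
\begin{gather}
 dl^2=\frac{dR^2}{\alpha^2}+R^2d\omega^2,\qquad
 \alpha^2=1-\frac{2m}R+\frac{C^2}{R^4},\nonumber\\
 \beta^i=\frac{C}{R^2}s^i,\qquad
 K^i{}_j=\frac{C}{R^3}{\rm diag}(-2,1,1).\label{eq:schw}
\end{gather}
We put $C=4m^2\epsilon$, so that $\epsilon>0$ is the lapse on the
horizon. The isotropic radius of the horizon is
\begin{equation}
 a=2m\exp\int_{2m}^\infty\Bigl(1-\frac1\alpha\Bigr)\frac{dR}R,
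\end{equation}
which increases from $m/2$ to infinity as $\epsilon$ does from zero.
Every slice solves the vacuum field problem, with $\kappa_0=1/(4m)$ and
$\kappa_i=0$. Prescribing $a$ and $A$ selects one of them. This removes
the spherical degeneracy found in \cite{CookP04}, as prescribing $a$
and $\kappa$ does in \cite{JAL07}.

The simpler condition $\kappa={\rm const}$ of \cite{JGM04,JAL07},
combined with Eq.~(\ref{eq:new3}), would also turn
Eq.~(\ref{eq:general}) into Eq.~(\ref{eq:first}). However, {\it its
linearization has at least three zero modes on every slice
(\ref{eq:schw})}, as we now show.

Let $Y$ be a spherical harmonic with $\ell=1$, and let $D_i$ be the
covariant derivative of the slice. The equation
$D^iD_iT=K_{ij}K^{ij}T$ has a nonzero solution $T\propto Y$ that decays
as $r^{-2}$. Put $f=T/\alpha$. The vector field $f\partial_t$ moves the
slices a normal distance $T$, so it keeps them maximal and stationary
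to first order. It changes the spatial metric by
$\beta_i\partial_jf+\beta_j\partial_if=O(r^{-5})$, where
$\beta_i=\gamma_{ij}\beta^j$.

We restore conformal flatness with a spatial vector field
$\eta^i=\eta_1Y\nu^i+\eta_2\,r\partial_iY$. For $\ell=1$ only the
$\nu\nu$ and mixed components of the traceless metric perturbation have
to be canceled. The sum and the difference of the two equations have
the form
\begin{equation}
 \frac{d(\eta_1+\eta_2)}{dr}=O(r^{-5}),\quad
 r^2\frac{d}{dr}\frac{\eta_1-\eta_2}{r^2}=O(r^{-5}),
\end{equation}
with known right-hand sides, and we integrate them from infinity. We
then add a translation, $\eta_1=\eta_2={\rm const}$, to make
$\eta_1(a)=0$.

The field $f\partial_t+\eta^i\partial_i$ commutes with $\partial_t$ and
is tangent to the Killing horizon. The decaying perturbation that it
generates thus solves the linearized field equations, preserves
Eqs.~(\ref{eq:ah}) and (\ref{eq:shift}), and has
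$\delta\kappa=\delta A=0$. It is not zero, because no Killing vector of
the Schwarzschild metric has a nonconstant $f$. The three choices of
$Y$ give three zero modes. These are odd under $\bm x\to-\bm x$, so
symmetry can exclude them for a single hole but not in a binary.

\subsection{Existence and local uniqueness}

Conditions (\ref{eq:new1}) and (\ref{eq:new2}) remove the degeneracy.

\medskip\noindent{\bf Theorem 2.} {\it For all $a/m\in(1/2,\infty)$
outside a discrete subset, the linearization of the field problem about
the slice (\ref{eq:schw}) is invertible. For these values, and for
sufficiently small sources, $\bm V$ and $\bm\Omega_r-\Omega\bm e_z$,
the field problem has a unique solution near that slice, and the
solution depends smoothly on the data.}
\medskip

We prove the first statement in Appendix \ref{app}. The second follows
from the implicit function theorem.

\subsection{Need for a condition on the lapse}

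We can now show that Eqs.~(\ref{eq:ah}) and (\ref{eq:shift}) with zero
spin do not by themselves imply Eq.~(\ref{eq:law}). Take vacuum,
$\Omega=0$, $\bm\Omega_r=\bm V=0$, and fixed $A$ and $a$ corresponding
to a small, nonexceptional $\epsilon$. Add a term $\lambda Y_{20}$ to
the right-hand side of Eq.~(\ref{eq:new1}). The implicit function
theorem gives a family of solutions for small $\lambda$. Their
nonlinear source terms are $O(r^{-7/2})$, so they have the falloff of
Section II. By local uniqueness they share the rotation and reflection
symmetries of $Y_{20}$, and hence $\bm P=\bm S=0$ and $J=0$.

Let $\partial_\lambda\ln\psi=u_{\rm H}Y_{20}$ on $\cS$ at $\lambda=0$.
Equation (\ref{eq:general}) gives
\begin{equation}
 \frac{dM}{d\lambda}=\frac{2m^2}{\pi}u_{\rm H}\lambda+O(\lambda^2).
\end{equation}
We find in Appendix \ref{app} that $u_{\rm H}\to7m$ as $\epsilon\to0$.
The mass therefore changes along this family, although $J$, $A$ and
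$\bm S$ do not. Once conformal flatness is imposed, the lapse on the
horizon is not purely a choice of gauge.

\section{Summary}

We have derived the exact variation of the ADM mass for conformally
flat BHNS data with an excised black hole, Eq.~(\ref{eq:general}). At
fixed masses and spin, the first law receives corrections from the
nonuniformity of the surface gravity and from changes of the excision
radius. Both vanish under Eqs.~(\ref{eq:new1})--(\ref{eq:new3}). With
these conditions the agreement of the two turning points, which TBFS
observed for nonspinning holes and one polytropic equation of state,
becomes an identity for any spin, mass ratio and barotropic equation of
state. The conditions are elliptic and, unlike uniform surface gravity,
generically nondegenerate about a Schwarzschild black hole.

These results concern the conformally flat model, not the full Einstein
equations, and they do not address dynamical stability at the turning
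point. Our existence theorem is local and treats the matter as a given
source. We have not proved that self-consistent binary sequences exist,
nor have we computed any. We have also not determined the size of the
corrections (\ref{eq:defect}) for the Neumann condition used by TBFS.
They can be evaluated from the horizon data of existing sequences.

\appendix
\section{Linearization about a Schwarzschild black hole}
\label{app}

In this Appendix all norms, contractions, volume integrals and
derivatives, including $\LL$, refer to the physical metric
(\ref{eq:schw}). A prime denotes $s^iD_i$, and $\Lambda=\ell(\ell+1)$.

We fix $m$ and identify different slices through $y=r/a$. Then $s^i$
and $dA$ on $\cS$ do not depend on $\epsilon$. The background solves
\begin{equation}
 \frac{dR}{d\ln y}=R\alpha,\qquad
 \frac{d\alpha}{d\ln y}=\frac mR-\frac{2C^2}{R^4},
\end{equation}
with $(R,\alpha)=(2m,\epsilon)$ at $y=1$, and $1/r$ is an analytic
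function of $1/R$ and $C$ near infinity. Hence $R/y$ and $\alpha$ are
analytic in $(1/y,\epsilon)$ on $[0,1]\times[0,\infty)$. For
$\epsilon\leq1/2$ the lapse increases outward, so that
$\epsilon\leq\alpha\leq1$.

\subsection{Second variation}

The background is a critical point of
${\cal I}=16\pi I+2\kappa_0A$, with $\kappa_0=1/(4m)$, among fields
that obey Eq.~(\ref{eq:shift}). We perturb it according to
\begin{equation}
 \psi\to\psi e^u,\qquad\alpha\to\alpha e^{2u+\chi},\qquad
 \beta\to\beta+b,
\end{equation}
so that $b=\alpha(e^\chi-1)s$ on $\cS$. In the first term of
${\cal L}$, the part proportional to the background $\partial_i\psi$
can be written as $\partial_i\psi\,\partial_i(\Phi e^{4u+\chi})$. We
integrate it by parts using Eqs.~(\ref{eq:ham}) and (\ref{eq:ah}). Up
to a constant,
\begin{align}
 {\cal I}={}&\int e^{4u+\chi}\bigl[\alpha|K|^2
 +8\alpha Du\cdot D(3u+\chi)+8D\alpha\cdot Du\bigr]\nonumber\\
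 &+\int\alpha e^{4u-\chi}\Bigl|K+\frac{\LL b}{2\alpha}\Bigr|^2
 \nonumber\\
 &+2\oint_\cS\bigl(\alpha K_{ss}e^{4u+\chi}+\kappa_0e^{4u}\bigr)dA.
\end{align}
We expand to second order, and integrate the three terms
$32u\,D\alpha\cdot Du$, $4uK\cdot\LL b$ and $K\cdot\LL b$ by parts,
using $D^2\alpha=\alpha|K|^2$ and $D_jK^{ij}=0$. At second order they
leave on $\cS$ the integrands $-16\alpha'u^2$, $-8\alpha K_{ss}u\chi$
and $-\alpha K_{ss}\chi^2$. The explicit surface integral contributes
$\alpha K_{ss}(4u+\chi)^2+16\kappa_0u^2$. The total is
$16u^2(\kappa_0+\alpha K_{ss}-\alpha')=0$. With $N=\alpha\chi$, the
quadratic part of ${\cal I}$ is therefore
\begin{align}
 Q=\int\Bigl[&24\alpha|Du|^2+8Du\cdot DN\nonumber\\
 &+\frac{|\LL b-2NK|^2}{4\alpha}-8K^{ij}b_iD_ju\Bigr],\label{eq:Q}
\end{align}
for triples $Z=(u,N,b)$ with $b=Ns$ on $\cS$.

Let $Z$ solve the linearization of the vacuum field equations and of
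Eqs.~(\ref{eq:ah}) and (\ref{eq:shift}). By Eq.~(\ref{eq:horizon}), the
bilinear form of $Q$ satisfies
\begin{equation}
 Q(Z,\bar Z)=-4\oint_\cS\delta\kappa\;\bar u\,dA\label{eq:weak}
\end{equation}
for all test triples $\bar Z$.

We decompose into scalar and vector spherical harmonics. Let $H_\ell$
be the Hilbert space of decaying triples of degree $\ell$, of both
parities, with norm
\begin{equation}
 \|Z\|^2=\int\bigl(|Du|^2+|DN|^2+\alpha^{-1}|\LL b|^2\bigr),
\end{equation}
and with the restriction $u|_\cS=0$ if $\ell\leq1$. A zero mode of the
field problem has finite norm. For $\ell\leq1$ it has $u|_\cS=0$, by
the conditions on the area and its dipole. For $\ell\geq2$ it has
$\delta\kappa=0$, by Eq.~(\ref{eq:new1}). In both cases it is a null
vector of $Q$ on $H_\ell$. We now show that, for fixed $\ell$, the form
$Q$ is nondegenerate when $\epsilon$ is small.

\subsection{Limit of small horizon lapse}

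Below, $c$ denotes constants independent of small $\epsilon$. Hardy's
inequality bounds the $L^2$ norms of $N/r$ and $b/r$ by those of
$\partial N$ and $\partial b$. A vector field that vanishes on $\cS$
obeys the flat Korn inequality $\int|\LL b|^2\geq2\int|\partial b|^2$.
Applying it to $b-\zeta Ns$, where $\zeta$ is a cutoff function equal
to one on $\cS$, bounds the $L^2$ norm of $\partial b$ by $c\|Z\|$.
Since $|K|\leq c\epsilon y^{-3}$ and $\alpha\geq\epsilon$, the terms of
Eq.~(\ref{eq:Q}) that contain $K$ are bounded by
$c\sqrt\epsilon\,\|Z\|^2$.

Let $N=N_{\rm H}Y$ on $\cS$, with $Y$ normalized on the unit sphere.
Let $b_N$ minimize $\int|\LL b|^2/(4\alpha)$ among fields equal to $Ns$
on $\cS$, and write the minimum as $E_\ell(\epsilon)N_{\rm H}^2$. Then
$\hat b=b-b_N$ vanishes on $\cS$ and is orthogonal to $b_N$, so that
\begin{gather}
 Q=q_\epsilon(u,N)+\int\frac{|\LL\hat b|^2}{4\alpha}
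 +O(\sqrt\epsilon)\|Z\|^2,\label{eq:split}\\
 q_\epsilon=\int\bigl(24\alpha|Du|^2+8Du\cdot DN\bigr)
 +E_\ell(\epsilon)N_{\rm H}^2.
\end{gather}

We claim that
\begin{equation}
 \lim_{\epsilon\to0}E_\ell(\epsilon)=E\equiv4m(\Lambda+1).\label{eq:E}
\end{equation}
On the static slice $\epsilon=0$, the scalar curvature vanishes and
$D_iD_j\alpha=\alpha R_{ij}$. The surface $\cS$ is minimal, with
$\alpha=0$, $\alpha'=1/(4m)$ and $R_{ss}=-1/(4m^2)$. Let $T$ be the
decaying harmonic function equal to $-4mY$ on $\cS$, and define
\begin{equation}
 b^0_i=\alpha D_iT-TD_i\alpha,\qquad k_{ij}=D_iD_jT-TR_{ij}.
\end{equation}
Then $\LL b^0=2\alpha k$, and $k$ is traceless and divergence-free. On
$\cS$ we have $b^0=Ys$ and $k_{ss}=-(\Lambda+1)Y/m$. Therefore
\begin{equation}
 \int\alpha|k|^2=\int k^{ij}D_ib^0_j=-\oint_\cS k_{ss}Y\,dA=E.
\end{equation}

For an upper bound on $E_\ell(\epsilon)$ we use the vector field $b^0$
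as a trial field. The lapse $\alpha_\epsilon$ converges in $C^1$ to
$\alpha_0$, which has only a simple zero at $y=1$. Since
$\alpha_\epsilon(1)>0$, this gives $\alpha_0\leq c\,\alpha_\epsilon$.
Dominated convergence then yields $\limsup E_\ell\leq E$.

For a lower bound we multiply $k^i{}_j$ by the ratio of the volume
elements at $0$ and at $\epsilon$. By conformal covariance the result
$k_\epsilon$ is divergence-free on the slice $\epsilon$. For any $b$
equal to $Ys$ on $\cS$,
\begin{equation}
 \int\frac{|\LL b|^2}{4\alpha}\geq
 \int\bigl(k_\epsilon\cdot\LL b-\alpha|k_\epsilon|^2\bigr)
 =2E-\int\alpha|k_\epsilon|^2 .
\end{equation}
The right-hand side tends to $E$, which proves Eq.~(\ref{eq:E}).

\subsection{The limiting problem}

It follows that $q_\epsilon$ converges in operator norm to a form $q_0$
on the static slice. The volume part of $q_0$ is invertible, because it
pairs $u$ with $N$ through the Dirichlet inner product and has no term
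quadratic in $N$. The surface term has finite rank, and the restriction
$u|_\cS=0$ has finite codimension. Thus $q_0$ is Fredholm of index
zero, and we need only find its kernel.

Consider Eq.~(\ref{eq:weak}) with $q_0$ in place of $Q$. The variation
of $N$ gives $D^2u=0$, with $4mu'=(\Lambda+1)N$ on $\cS$. The variation
of $u$ gives $D^i(6\alpha D_iu+D_iN)=0$, which then says that
$N+3\alpha u$ is harmonic. For $\ell\geq2$ it also gives
$N'=\delta\kappa$ on $\cS$.

A decaying harmonic function of degree $\ell$ is a multiple of
$r^{-\ell-1}Y/\psi$, whose logarithmic normal derivative on $\cS$ is
$-(2\ell+1)/(4m)$. The coefficients of $Y$ on $\cS$ therefore obey
\begin{align}
 (2\ell+1)u_{\rm H}+(\Lambda+1)N_{\rm H}&=0,\label{eq:alg1}\\
 3u_{\rm H}+(2\ell+1)N_{\rm H}&=-4m\,\delta\kappa_{\rm H}.
 \label{eq:alg2}
\end{align}
For $\ell\leq1$, Eq.~(\ref{eq:alg2}) is replaced by $u_{\rm H}=0$, and
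Eq.~(\ref{eq:alg1}) gives $N_{\rm H}=0$. For $\ell\geq2$ the
determinant is
\begin{equation}
 (2\ell+1)^2-3(\Lambda+1)=(\ell-1)(\ell+2)\neq0.
\end{equation}
Its zero at $\ell=1$ corresponds to the modes of Section IV\,B. In all
cases the kernel of $q_0$ is trivial.

By Eq.~(\ref{eq:split}), $Q$ is then invertible on $H_\ell$ for small
$\epsilon$, with a uniformly bounded inverse, and the solutions of
Eq.~(\ref{eq:weak}) converge to those of the limiting problem. For
$\ell=2$ and $\delta\kappa_{\rm H}=1$, Eqs.~(\ref{eq:alg1}) and
(\ref{eq:alg2}) give $u_{\rm H}=7m$, the value used in Section IV\,D.

\subsection{Continuation in the horizon lapse}

The analytic Fredholm theorem states that an analytic family of
Fredholm operators on an interval, if invertible at one point, is
invertible outside a discrete subset. The linearized field problem is
such a family on $0<\epsilon<\infty$. Its restriction to each $\ell$
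has index zero, because the homotopy of Section \ref{sec:elliptic}
commutes with rotations. We have shown that a zero mode of this
restriction has $Z=0$ for small $\epsilon$, and
Eq.~(\ref{eq:new1}) then gives $\delta\kappa_0=\delta\kappa_i=0$. Each
restriction is therefore invertible outside a discrete set.

The union of these sets is countable, so we may choose an $\epsilon$
outside it. There the kernel of the full operator is a
finite-dimensional representation of the rotation group that contains
no $\ell$, and hence is zero. Since the index vanishes, the full
operator is invertible at this $\epsilon$. A second application of the
analytic Fredholm theorem completes the proof of Theorem 2.

\begin{thebibliography}{99}
\bibitem{Review} K. Kyutoku, M. Shibata, and K. Taniguchi, Living Rev.
Relativ. {\bf 24}, 5 (2021).
\bibitem{CookP04} G. B. Cook and H. P. Pfeiffer, Phys. Rev. D {\bf 70},
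104016 (2004).
\bibitem{TBFS} K. Taniguchi, T. W. Baumgarte, J. A. Faber, and S. L.
Shapiro, Phys. Rev. D {\bf 77}, 044003 (2008), arXiv:0710.5169.
\bibitem{TBFS07} K. Taniguchi, T. W. Baumgarte, J. A. Faber, and S. L.
Shapiro, Phys. Rev. D {\bf 75}, 084005 (2007).
\bibitem{Caudill06} M. Caudill, G. B. Cook, J. D. Grigsby, and H. P.
Pfeiffer, Phys. Rev. D {\bf 74}, 064011 (2006).
\bibitem{Foucart08} F. Foucart, L. E. Kidder, H. P. Pfeiffer, and S. A.
Teukolsky, Phys. Rev. D {\bf 77}, 124051 (2008).
\bibitem{Topolski24} K. Topolski, S. D. Tootle, and L. Rezzolla,
arXiv:2409.06767.
\bibitem{Kuan26} H.-J. Kuan, arXiv:2608.07653.
\bibitem{FUS} J. L. Friedman, K. Ury\=u, and M. Shibata, Phys. Rev. D
{\bf 65}, 064035 (2002).
\bibitem{SUF} M. Shibata, K. Ury\=u, and J. L. Friedman, Phys. Rev. D
{\bf 70}, 044044 (2004).
\bibitem{GrallaL13} S. E. Gralla and A. Le Tiec, Phys. Rev. D {\bf 88},
044021 (2013).
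\bibitem{LBW} A. Le Tiec, L. Blanchet, and B. F. Whiting, Phys. Rev. D
{\bf 85}, 064039 (2012).
\bibitem{BBL} L. Blanchet, A. Buonanno, and A. Le Tiec, Phys. Rev. D
{\bf 87}, 024030 (2013).
\bibitem{Ramond22} P. Ramond and A. Le Tiec, arXiv:2202.09345.
\bibitem{Trestini26} D. Trestini and J. Steinhoff, arXiv:2608.31072.
\bibitem{LeTiecG18} A. Le Tiec and P. Grandcl\'ement, arXiv:1710.03673.
\bibitem{JGM04} J. L. Jaramillo, E. Gourgoulhon, and G. A. Mena
Marug\'an, Phys. Rev. D {\bf 70}, 124036 (2004).
\bibitem{JAL07} J. L. Jaramillo, M. Ansorg, and F. Limousin, Phys. Rev.
D {\bf 75}, 024019 (2007).
\bibitem{AKKL} A. Ashtekar, N. Khera, M. Kolanowski, and J.
Lewandowski, arXiv:2111.07873, Sec.~2.3 and Appendix A.
\bibitem{Schutz70} B. F. Schutz, Phys. Rev. D {\bf 2}, 2762 (1970).
\bibitem{SudarskyW92} D. Sudarsky and R. M. Wald, Phys. Rev. D
{\bf 46}, 1453 (1992).
\bibitem{AFK00} A. Ashtekar, S. Fairhurst, and B. Krishnan, Phys. Rev.
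D {\bf 62}, 104025 (2000).
\bibitem{GGTMB} E. Gourgoulhon, P. Grandcl\'ement, K. Taniguchi, J.-A.
Marck, and S. Bonazzola, Phys. Rev. D {\bf 63}, 064029 (2001).
\bibitem{PfeifferY05} H. P. Pfeiffer and J. W. York, Phys. Rev. Lett.
{\bf 95}, 091101 (2005).
\bibitem{Bartnik86} R. Bartnik, Commun. Pure Appl. Math. {\bf 39}, 661
(1986).
\bibitem{ADN} S. Agmon, A. Douglis, and L. Nirenberg, Commun. Pure
Appl. Math. {\bf 17}, 35 (1964).
\bibitem{Maxwell05} D. Maxwell, Commun. Math. Phys. {\bf 253}, 561
(2005).
\bibitem{Estabrook73} F. Estabrook, H. Wahlquist, S. Christensen, B.
DeWitt, L. Smarr, and E. Tsiang, Phys. Rev. D {\bf 7}, 2814 (1973).
\end{thebibliography}

\end{document}
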